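\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cov}{\mathcal{N}}

\begin{document}
\title[Two generalizations of Furstenberg's result]{A counting proof of two generalizations of Furstenberg's Diophantine result}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.~Katz showed that $\{a_nb_mc_kx\}$ is dense modulo $1$ for every irrational $x$ when $\{a_n\},\{b_m\}$ are non-lacunary and $\{c_k\}$ is unbounded. He showed the same for $\{p^na_mb_kx\}$ when the two sequences interpolate smoothly at the prime $p$. We give short self-contained proofs of both theorems, using covering numbers and one second-moment inequality in place of invariant measures, entropy and equidistribution theorems.

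Katz also states the second theorem for a base with several prime factors. There we need an additional condition, which the original argument uses but does not establish, and one case remains unproved.
\end{abstract}
\maketitle

\section{Introduction}
Write $\T=\mathbb{R}/\Z$ and $\N=\{1,2,\dots\}$. The subject begins with a theorem from \cite{Fur}.

\begin{thm*}[Furstenberg]
If the integers $a,b\ge2$ are not powers of a common integer and $x$ is irrational, then the points $a^nb^mx$ are dense in $\T$.
\end{thm*}

Boshernitzan \cite{Bos1} found an elementary proof. On the measure-theoretic side, Host \cite{Host} proved that for coprime $b,q\ge 2$ the sequence $b^ky$ is equidistributed for almost every $y$, with respect to any ergodic $\times q$-invariant measure of positive entropy. Meiri \cite{Meiri} and Lindenstrauss \cite{Lin} extended this from $\{b^k\}$ to sequences with smooth $p$-adic interpolation. We use the following form of that condition.

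\begin{defn*}
A prime $p$ is \emph{good} for an integer sequence $\{a_m\}$ if $a_m=f(m)$ for a differentiable map $f:\Z_p\to\Z_p$ whose derivative has finitely many zeros.
\end{defn*}

A smooth interpolating function with finitely many critical points on the unit disc of a finite extension of $\mathbb{Q}_p$ restricts to such a map, because $\N$ is dense in $\Z_p$.

Katz \cite{Katz} extended Furstenberg's theorem to products of sequences that need not form a semigroup. We prove his first theorem exactly as he states it.

\begin{thm}\label{thm:real}
Let $\{a_n\}$ and $\{b_m\}$ be increasing sequences in $\N$ whose successive ratios tend to $1$. Let $\{c_k\}$ be an unbounded sequence of integers and let $x$ be irrational. Then $\{a_nb_mc_kx:n,m,k\in\N\}$ is dense in $\T$.
\end{thm}

For the second theorem, let $G_q(x)$ be the subgroup of $\T$ generated by the limit points of the sequence $q^nx$.

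\begin{thm}\label{thm:padic}
Let $q\ge2$ be an integer, let $x$ be irrational, and let $\{a_m\},\{b_k\}$ be integer sequences such that
\begin{itemize}
\item[(A)] some prime divisor of $q$ is good for $\{a_m\}$;
\item[(B)] some prime divisor of $q$ is good for $\{b_k\}$, and $|b_k|_p\to0$ for each prime divisor $p$ of $q$ that is not good for $\{b_k\}$.
\end{itemize}
Then $\{q^na_mb_kx:n,m,k\in\N\}$ is dense in $\T$ in each of the following cases:
\begin{itemize}
\item[(i)] $q$ is a prime power;
\item[(ii)] every prime divisor of $q$ is good for $\{a_m\}$;
\item[(iii)] $1/p\in G_q(x)$ for some prime divisor $p$ of $q$ that is good for $\{a_m\}$.
\end{itemize}
\end{thm}

Case (i) contains the $p$-adic theorem announced in the abstract of \cite{Katz}, and it is the case used for the applications there. However, \cite[Theorem~1.2]{Katz} is stated under (A) and (B) alone. \emph{When $q$ has several prime factors, we do not prove that statement in full.} The original proof also needs (iii), and obtains it by an invalid inference, which we identify in \S\ref{sub:gap}. In \S\ref{sub:rest} we extend (ii) to the case where each prime divisor of $q$ is good for at least one of the two sequences. That supplement quotes a theorem of Lindenstrauss, Meiri and Peres \cite{LMP}; the proofs of Theorems~\ref{thm:real} and~\ref{thm:padic} do not use it.

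We keep Katz's two-stage plan, which he bases on \cite{Fur} and \cite{BLMV}. One sequence produces a set of positive dimension, by way of its difference set, and the other spreads this set over the circle. For Theorem~\ref{thm:real}, Katz uses packing dimension and quotes a theorem of Boshernitzan \cite{Bos2}. For Theorem~\ref{thm:padic}, he constructs an invariant measure, proves that it has positive entropy, passes to an ergodic component, and quotes \cite{Meiri,Lin}. Here the second stage of both proofs is the same short computation. If the dilates of a set all miss an arc, then the set has boundedly many separated points in a short arc, or in a suitable piece of a fibre of $y\mapsto q^ny$. Either bound forces dimension zero.

The ingredients have a history. Dense dilations of large finite sets go back to Glasner \cite{Gla}, and the second-moment method for finding them to Berend and Peres \cite{BP} and Alon and Peres \cite{AP}. Proposition~\ref{prop:real} is Boshernitzan's theorem, which we reprove. Lemma~\ref{lem:fibres} is a form of the relation between entropy and preimage growth for expansive maps \cite{FFN}. Proposition~\ref{prop:padic} is a topological counterpart of the results of \cite{Meiri,Lin,LMP}, and averaging a character over a fibre is Host's idea. What we add is the observation that these finite counts suffice, including at the primes where $b_k\to0$.

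For other extensions of Furstenberg's theorem see Kra \cite{Kra} and Hochman \cite{Hoch}, and for recent work on dilations of compact sets see Kra and Schmieding \cite{KS}. We end with an application to sparse sequences, Corollary~\ref{cor:sparse}.

\section{Proof of Theorem~\ref{thm:real}}
For a non-empty set $Y\subset\T$, let $\cov(Y,\delta)$ be the least number of closed arcs of length $\delta$ that cover $Y$. The only dimension we need is the upper box dimension
\[
\dim Y=\limsup_{\delta\to0}\frac{\log\cov(Y,\delta)}{\log(1/\delta)}.
\]
A signed sum of $r$ arcs of length $\delta$ lies in an arc of length $r\delta$, so
\begin{equation}\label{eq:sum}
\dim(\pm Y\pm\dots\pm Y)\le r\dim Y\qquad(r\text{ summands}).
\end{equation}
For $R>1$, iteration gives
\begin{equation}\label{eq:iterate}
\cov(Y,\delta/R)\le K\,\cov(Y,\delta)\ \text{ for all small }\delta
\quad\Longrightarrow\quad \dim Y\le\frac{\log K}{\log R}.
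\end{equation}
If the hypothesis holds with $K=1$, then $\cov(Y,\cdot)$ is bounded and $Y$ is finite.

Write $e(t)=e^{2\pi it}$. The following is a finite form of Weyl's criterion.

\begin{lem}\label{lem:weyl}
For every non-empty open arc $I\subset\T$ there are $H\in\N$ and $\eta>0$ such that, whenever $z_1,\dots,z_s\in\T$ all lie outside one translate of $I$,
\[
\sum_{h=1}^H\ \sum_{i,l=1}^s e\bigl(h(z_i-z_l)\bigr)\ge\eta s^2 .
\]
\end{lem}

\begin{proof}
The left side equals $\sum_{h=1}^H|S_h|^2$, where $S_h=\sum_ie(hz_i)$. It is unchanged by translation, so assume the $z_i$ lie outside $I$. By Weierstrass approximation there is a real trigonometric polynomial $g(z)=\sum_{|h|\le H}\gamma_he(hz)$ with $\gamma_0=1$ and $g\le0$ outside $I$. From $\sum_ig(z_i)\le0$ we get $s\le2\sum_{h=1}^H|\gamma_h||S_h|$. Now apply Cauchy--Schwarz.
\end{proof}

If an increasing sequence in $\N$ has successive ratios tending to $1$, then every real $t$ is within $o(t)$ of one of its terms as $t\to\infty$. This is all we use about such sequences.

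\begin{prop}\label{prop:real}
Let $\{a_n\}$ be as in Theorem~\ref{thm:real}. If $\bigcup_na_nY$ is not dense in $\T$, then $\dim Y=0$.
\end{prop}

\begin{proof}
Choose an open arc $I$ and $\varepsilon>0$ such that $\bigcup_na_nY$ is at distance more than $\varepsilon$ from $I$. Take $H,\eta$ from Lemma~\ref{lem:weyl}, put $K=2H/\eta$, and fix $R>2$. Suppose that
\[
y+d_1,\dots,y+d_s\in Y,\qquad d_i\in[0,\delta],\qquad |d_i-d_l|\ge\delta/R\quad(i\ne l).
\]
We claim that $s\le K$ once $\delta$ is small, uniformly in $y$.

Put $L=KR/\delta$. For small $\delta$, each $t\in[L,2L]$ is within $\varepsilon/\delta$ of some $a_n$. Then $a_ny+td_i$ is within $\varepsilon$ of $a_n(y+d_i)$, so the points $td_i$ lie outside $I-a_ny$. Apply Lemma~\ref{lem:weyl} to these points and average over $t\in[L,2L]$. For $i\ne l$ the average of $e(ht(d_i-d_l))$ has modulus at most $1/(\pi L|d_i-d_l|)\le1/K$. Hence
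\[
\eta s^2\le Hs+Hs^2/K=Hs+\tfrac12\eta s^2,
\]
which proves the claim.

Taking a maximal $\delta/R$-separated subset, we see that the part of $Y$ in any arc of length $\delta$ is covered by at most $K$ arcs of length $2\delta/R$. By \eqref{eq:iterate}, $\dim Y\le\log K/\log(R/2)$. Since $K$ does not depend on $R$, we may let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Let $Y$ be the closure of $\{b_mc_kx:m,k\in\N\}$. The set $\{c_kx\}\subset\T$ is infinite, so there are arbitrarily small reals $d>0$ that are differences of two of its points modulo $1$. Given $t\in(0,1)$, choose $b_m=(1+o(1))t/d$. Then $b_md\in Y-Y$, and $b_md\to t$ as $d\to0$. Thus the compact set $Y-Y$ is all of $\T$, and $\dim Y\ge1/2$ by \eqref{eq:sum}. By Proposition~\ref{prop:real}, $\bigcup_na_nY$ is dense. It lies in the closure of $\{a_nb_mc_kx\}$.
\end{proof}

\section{Construction of an invariant set of positive dimension}
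Fix $q\ge2$ and put $Ty=qy$. Call $Y\subset\T$ \emph{invariant} if it is closed and non-empty and $TY\subset Y$. Let
\[
\Phi_n(Y)=\max_{z\in\T}|Y\cap T^{-n}z|
\]
be the largest number of points of $Y$ in one fibre of $T^n$.

\subsection{Fibres and differences}

\begin{lem}\label{lem:fibres}
If $Y$ is invariant, then
\[
\dim Y\le\frac{\log\Phi_n(Y)}{n\log q}\qquad\text{for every }n\in\N.
\]
If $\Phi_1(Y)=1$, then $Y$ is finite.
\end{lem}

\begin{proof}
Fix $n$. Since $Y$ is closed, each $z\in\T$ lies in an open arc $U$ such that at most $\Phi_n(Y)$ of the $q^n$ components of $T^{-n}U$ meet $Y$. By the Lebesgue number lemma, every closed arc of small enough length $\delta$ has the same property. Cover $Y$ by $\cov(Y,\delta)$ arcs of length $\delta$. Their preimages cover $T^{-n}Y\supset Y$, so
\[
\cov(Y,\delta/q^n)\le\Phi_n(Y)\,\cov(Y,\delta).
\]
Both assertions follow from \eqref{eq:iterate} and the remark after it.
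\end{proof}

The second assertion is the case of Schwartzman's lemma needed in \cite{Katz}.

Let $x$ be irrational, and let $X$ be the set of limit points of the sequence $q^nx$, so that $X$ generates $G_q(x)$. We have $TX=X$: if $q^{n_j}x\to u$, then any limit point of $q^{n_j-1}x$ is a preimage of $u$ in $X$.

\begin{prop}\label{prop:torsion}
There is a prime $p\mid q$ with $1/p\in G_q(x)$.
\end{prop}

\begin{proof}
The closure $X_n$ of $\{q^jx:j\ge n\}$ is infinite and invariant. By Lemma~\ref{lem:fibres} it contains points $u_n\ne v_n$ with $qu_n=qv_n$. These are at least $1/q$ apart, so a subsequence converges to a pair $u\ne v$ in $X=\bigcap_nX_n$ with $q(u-v)=0$. Some multiple of $u-v$ is $1/p$ for a prime $p\mid q$.
\end{proof}

\subsection{Positive dimension}

\begin{prop}\label{prop:dim}
Let $p\mid q$ be a prime with $1/p\in G_q(x)$. Suppose that, for some $c>0$, the set $A\subset\Z$ meets at least $cp^n$ residue classes modulo $p^n$ for every $n$. Then the invariant set $Y=\overline{\{q^nax:n\in\N,\ a\in A\}}$ has positive dimension.
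\end{prop}

\begin{proof}
Write $1/p=\pm u_1\pm\dots\pm u_r$ with $u_i\in X$. Since $TX=X$, for each $n$ there is $d_n\in\pm X\pm\dots\pm X$, with the same signs, such that $q^nd_n=1/p$. The order of $d_n$ divides $pq^n$ and is divisible by $p^n$. So $Ad_n$ consists of at least $cp^n$ distinct multiples of $1/(pq^n)$. They all lie in $Z=\pm Y\pm\dots\pm Y$, because $aX\subset Y$ for $a\in A$. Hence $\dim Z\ge\log p/\log q$, and $\dim Y>0$ by \eqref{eq:sum}.
\end{proof}

\subsection{Bases with several prime factors}\label{sub:gap}
Proposition~\ref{prop:torsion} does not let us choose the prime, and this is why (iii) appears in Theorem~\ref{thm:padic}.

The same issue arises in \cite[\S3.3]{Katz}. There one has differences $\ell_n/q^n$ with $\ell_{n+1}\equiv\ell_n\pmod{q^n}$, and it is inferred from these congruences that $\ell_n/\gcd(\ell_1,q)$ is a unit modulo $q^n$. This would give $1/p\in G_q(x)$ for every $p\mid q$. But take $q=6$ and define $0<\ell_n<6^n$ by
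\[
\ell_n\equiv0\pmod{3^n},\qquad \ell_n\equiv1\pmod{2^n},
\]
so that $\ell_1,\ell_2,\ell_3=3,9,81$. The congruences hold, yet $\ell_n/3$ is not a unit for $n\ge2$. Indeed $\ell_n/6^n$ has order $2^n$, so its multiples are insensitive to the $3$-adic behaviour of the multiplier. This example refutes the inference, not the theorem.

\section{Proof of Theorem~\ref{thm:padic}}

\subsection{From positive dimension to density}
We first prove the analogue of Proposition~\ref{prop:real}. When $q$ is a prime power, $q_2=1$ below.

\begin{prop}\label{prop:padic}
Let $q=q_1q_2$ with $q_1>1$, let $M\in\N$, and let $B\subset\Z$. Suppose that for every $n$ there is an integer $\beta_n$ such that each of the integers
\[
\beta_n+jMq_2^n\qquad(j\in\Z)
\]
is congruent modulo $q^n$ to an element of $B$. If $Y$ is invariant and $\bigcup_{b\in B}bY$ is not dense in $\T$, then $\dim Y=0$.
\end{prop}

\begin{proof}
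Choose an open arc $I$ that misses $\bigcup_{b\in B} bY$, and take $H,\eta$ from Lemma~\ref{lem:weyl}. Let $y_1,\dots,y_s$ be distinct points of $Y$ that lie in one fibre of $T^n$ and in one arc of length $\frac12q_2^{-n}$. Then $q^n(y_i-y_l)=0$, and the points $q_2^ny_i$ are distinct.

Given $j$, choose $b\in B$ congruent to $\beta_n+jMq_2^n$ modulo $q^n$. Lemma~\ref{lem:weyl}, applied to the points $by_i$, gives
\[
\eta s^2\le\sum_{h=1}^H\ \sum_{i,l=1}^se\bigl(h(\beta_n+jMq_2^n)(y_i-y_l)\bigr).
\]
Average over $1\le j\le q^n$. A term averages to zero unless $hM(q_2^ny_i-q_2^ny_l)=0$ in $\T$, and for given $h$ and $i$ this happens for at most $hM$ indices $l$. Hence $\eta s^2\le H^2Ms$. That is, $s\le K=H^2M/\eta$, a bound independent of $n$.

It follows that $\Phi_n(Y)\le K\,\cov(Y,\frac12q_2^{-n})$. By Lemma~\ref{lem:fibres},
\[
\dim Y\le\limsup_{n\to\infty}\frac{\log K+\log\cov(Y,\frac12q_2^{-n})}{n\log q}\le\frac{\log q_2}{\log q}\,\dim Y .
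\]
Since $q_2<q$, we conclude that $\dim Y=0$.
\end{proof}

It remains to turn interpolation into a statement about residues. For analytic maps the next lemma is the inverse function theorem. We give a proof that needs only differentiability, so that it covers any meaning of ``smooth''.

\begin{lem}\label{lem:ball}
Let $f:\Z_p\to\Z_p$ be differentiable with finitely many critical points. Then there is a ball $D$ on which $f$ multiplies all distances by one non-zero constant, and $f(D)$ is a ball.
\end{lem}

\begin{proof}
For $\lambda\in\mathbb{Q}\setminus\{0\}$ and $j\in\N$, consider the closed set
\[
\{y\in\Z_p:\ |f(y+h)-f(y)-\lambda h|_p\le|\lambda h|_p/p\ \text{ for all }h\in p^j\Z_p\}.
\]
These countably many sets cover the non-critical points. By Baire's theorem one of them contains a ball $D$, which we may take of radius $\rho\le p^{-j}$. On $D$ we have $|f(y)-f(y')|_p=|\lambda|_p|y-y'|_p$. Thus $f$ maps $D$ into a ball $D'$ of radius $|\lambda|_p\rho$. For each $i$, it sends the $p^i$ sub-balls of $D$ of relative radius $p^{-i}$ into distinct such sub-balls of $D'$. So the compact set $f(D)$ is dense in $D'$, and equals it.
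\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:padic}]
By (A), case (i) is contained in (ii). By Proposition~\ref{prop:torsion}, (ii) is contained in (iii). So assume (iii), with its prime $p$.

By Lemma~\ref{lem:ball}, the closure of $\{a_m\}$ in $\Z_p$ contains a ball, say of radius $p^{-\nu}$. So $\{a_m\}$ meets at least $p^{n-\nu}$ classes modulo $p^n$. By Proposition~\ref{prop:dim}, the invariant set $Y=\overline{\{q^na_mx:n,m\in\N\}}$ has positive dimension.

Next we check the hypothesis of Proposition~\ref{prop:padic} for $B=\{b_k\}$. Let $S$ be the set of prime divisors of $q$ that are good for $\{b_k\}$. Write $q=q_1q_2$, where $q_1>1$ is the part of $q$ composed of primes in $S$. For $\ell\in S$ let $f_\ell$ be the interpolating map. Its image contains a ball $D_\ell$ of some radius $\ell^{-\nu_\ell}$, and we put $M=\prod_{\ell\in S}\ell^{\nu_\ell}$.

By the Chinese remainder theorem, some multiple $\beta_n$ of $q_2^n$ lies in every $D_\ell$. Each integer $w=\beta_n+jMq_2^n$ then lies in every $D_\ell$, say $w=f_\ell(\kappa_\ell)$. By the same theorem, we can choose $k\in\N$ as large as we like and $\ell$-adically as close as we like to $\kappa_\ell$, for all $\ell\in S$ at once. Continuity gives $b_k\equiv w\pmod{q_1^n}$, and (B) gives $b_k\equiv0\equiv w\pmod{q_2^n}$. Hence $b_k\equiv w\pmod{q^n}$, as required.

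By Proposition~\ref{prop:padic}, $\bigcup_kb_kY$ is dense. It lies in the closure of $\{q^na_mb_kx\}$.
\end{proof}

\subsection{What remains for composite bases}\label{sub:rest}
The roles of the two sequences can be exchanged if we quote the following result.

\begin{thm*}[{\cite[Theorem~1.4]{LMP}}]
Let $\{c_j\}$ be an integer sequence. Suppose that, for some $\theta<2$, the number of pairs $0\le i,j<q^n$ with $c_i\equiv c_j\pmod{q^n}$ is $O(q^{\theta n})$. If $\mu$ is a $T$-invariant ergodic probability measure of positive entropy, then the Ces\`aro averages of the images of $\mu$ under $y\mapsto c_jy$ converge weakly to Lebesgue measure.
\end{thm*}

\begin{prop}\label{prop:swap}
Under \textup{(A)} and \textup{(B)}, the conclusion of Theorem~\ref{thm:padic} also holds if $1/p\in G_q(x)$ for some prime $p\mid q$ that is good for $\{b_k\}$. In particular, it holds for every irrational $x$ if each prime divisor of $q$ is good for at least one of the two sequences.
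\end{prop}

\begin{proof}
By Lemma~\ref{lem:ball} and Proposition~\ref{prop:dim}, $Y=\overline{\{q^nb_kx\}}$ has positive dimension. It therefore has positive topological entropy \cite[Part~III]{Fur}, and by the variational principle it carries an ergodic measure of positive entropy.

Let $\ell\mid q$ be good for $\{a_m\}$, and let $\{c_j\}$ be the subsequence of $\{a_m\}$ along an arithmetic progression inside the ball $D$ of Lemma~\ref{lem:ball}. Then $c_i\equiv c_j\pmod{q^n}$ forces $i\equiv j\pmod{\ell^{n-C}}$ for a constant $C$ and all $n\ge C$. So the quoted theorem applies with $\theta=2-\log\ell/\log q$, and $\bigcup_ma_mY$ is dense. The last assertion follows from Proposition~\ref{prop:torsion}.
\end{proof}

The conclusion also holds whenever $\overline{\{q^nx\}}$ has positive dimension: apply Proposition~\ref{prop:padic} to that set and multiply by one non-zero $a_m$. Thus \cite[Theorem~1.2]{Katz} is left unproved only when this orbit closure has dimension zero and every prime $p\mid q$ with $1/p\in G_q(x)$ is good for neither sequence. We do not know whether this can occur. For example, we do not know whether $1/3\in G_6(x)$ for every irrational $x$.

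\subsection{Sparse sequences}
The map $y\mapsto3^y$ is differentiable on $\Z_2$ and has no critical points. So $2$ is good for every tower of powers of $3$ of fixed height whose top exponent is a non-constant integer polynomial in $m$, positive on $\N$. The sparse examples of \cite{Katz} therefore follow from Theorem~\ref{thm:padic}(i). Since our argument uses only residues, it also gives the following, which Katz obtains when $\psi$ grows at least like an iterated logarithm.

\begin{cor}\label{cor:sparse}
Let $\psi:\N\to[1,\infty)$ tend to infinity. There is a set $E\subset\N$ with $|E\cap[1,N]|\le\psi(N)\log_2N$ for all $N$, such that $Ex$ is dense in $\T$ for every irrational $x$.
\end{cor}

\begin{proof}
Choose positive integers $a_m\equiv m\pmod{2^m}$ growing so fast that at most $\sqrt{\psi(N)}$ of them lie in $[1,N]$, for every $N$. Then $E=\{2^na_ma_k:n,m,k\in\N\}$ satisfies the bound. The $a_m$ meet every class modulo every power of $2$, so Propositions~\ref{prop:torsion}, \ref{prop:dim} and~\ref{prop:padic} apply with $q=q_1=p=2$ and $M=1$.
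\end{proof}

\begin{thebibliography}{99}
\bibitem{AP} N.~Alon and Y.~Peres, \emph{Uniform dilations}, Geom. Funct. Anal. \textbf{2} (1992), 1--28.
\bibitem{BP} D.~Berend and Y.~Peres, \emph{Asymptotically dense dilations of sets on the circle}, J. London Math. Soc. (2) \textbf{47} (1993), 1--17.
\bibitem{Bos1} M.~Boshernitzan, \emph{Elementary proof of Furstenberg's Diophantine result}, Proc. Amer. Math. Soc. \textbf{122} (1994), 67--70.
\bibitem{Bos2} M.~Boshernitzan, \emph{Density modulo $1$ of dilations of sublacunary sequences}, Adv. Math. \textbf{108} (1994), 104--117.
\bibitem{BLMV} J.~Bourgain, E.~Lindenstrauss, P.~Michel and A.~Venkatesh, \emph{Some effective results for $\times a\times b$}, Ergodic Theory Dynam. Systems \textbf{29} (2009), 1705--1722.
\bibitem{FFN} D.~Fiebig, U.-R.~Fiebig and Z.~Nitecki, \emph{Entropy and preimage sets}, Ergodic Theory Dynam. Systems \textbf{23} (2003), 1785--1806.
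\bibitem{Fur} H.~Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory \textbf{1} (1967), 1--49.
\bibitem{Gla} S.~Glasner, \emph{Almost periodic sets and measures on the torus}, Israel J. Math. \textbf{32} (1979), 161--172.
\bibitem{Hoch} M.~Hochman, \emph{Dense $\times b$-orbits from $\times a$-invariant sets and measures, in zero entropy}, arXiv:2609.21481.
\bibitem{Host} B.~Host, \emph{Nombres normaux, entropie, translations}, Israel J. Math. \textbf{91} (1995), 419--428.
\bibitem{Katz} A.~Katz, \emph{Generalizations of Furstenberg's Diophantine result}, arXiv:1607.00670. Section and theorem numbers refer to the arXiv text.
\bibitem{Kra} B.~Kra, \emph{A generalization of Furstenberg's Diophantine theorem}, Proc. Amer. Math. Soc. \textbf{127} (1999), 1951--1956.
\bibitem{KS} B.~Kra and S.~Schmieding, \emph{Invariant random compacts}, arXiv:2605.03993.
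\bibitem{Lin} E.~Lindenstrauss, \emph{$p$-adic foliation and equidistribution}, Israel J. Math. \textbf{122} (2001), 29--42.
\bibitem{LMP} E.~Lindenstrauss, D.~Meiri and Y.~Peres, \emph{Entropy of convolutions on the circle}, Ann. of Math. (2) \textbf{149} (1999), 871--904.
\bibitem{Meiri} D.~Meiri, \emph{Entropy and uniform distribution of orbits in $\T^d$}, Israel J. Math. \textbf{105} (1998), 155--183.
\end{thebibliography}
\end{document}
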